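\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Q}{\mathcal Q}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Universal bounds on the number of unstable modes\\ of causal relativistic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial perturbations of static barotropic stars in general relativity, assuming only that the sound speed is positive and at most the speed of light. Every such star, liquid or gaseous, with central redshift $Z\ge5$ is linearly unstable, and every such star has at least $\lfloor\frac15\ln(1+Z)\rfloor$ growing modes. Earlier instability theorems required an asymptotically linear equation of state and gave a non-explicit threshold depending on it. In the other direction, a liquid star with surface density $\rho_0$ and $n$ growing modes satisfies $\rho_c+p_c>(3/2)^n\rho_0$ at its centre, and this is sharp for every $n\ge1$. We also find the exact growth rate of the number of growing modes when the sound speed has a positive limit, and we prove a turning point formula with no nondegeneracy assumption.
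\end{abstract}

\section{Introduction}

\subsection{Setting}

We call an equation of state $p=P(\rho)$ \emph{causal} if
\begin{equation}\label{causal}
\rho_0>0,\qquad P\in C^2([\rho_0,\infty)),\qquad P(\rho_0)=0,\qquad 0<P'\le1 .
\end{equation}
A \emph{star} is a regular static solution of the Einstein--Euler system with metric
$-\ee^{2\mu}\mathrm dt^2+\ee^{2\lambda}\mathrm dr^2+r^2\mathrm d\Omega^2$. Thus
\begin{equation}\label{tov}
\ee^{-2\lambda}=1-\frac{2m}r,\quad m'=4\pi r^2\rho,\quad
\mu'=\ee^{2\lambda}\Big(\frac m{r^2}+4\pi rp\Big),\quad p'=-(\rho+p)\mu' .
\end{equation}
At the radius $R$ where $p$ vanishes, it is joined to the Schwarzschild solution of mass $M=m(R)$, with $\mu(\infty)=0$.

Let $h=\int_{\rho_0}^{\rho}P'(x)(x+P(x))^{-1}\dd x$. Stars are parametrized by the central value $\kappa\in(0,\kappa_{\max})$ of $h$, where $\kappa_{\max}\le\infty$ is the limit of $h$ as $\rho\to\infty$. The radius is finite, and $R$, $M$ and the interior profiles are continuously differentiable in $\kappa$; see \cite[\S2]{HX}. These facts involve only bounded ranges of densities, so they need no assumption on $P$ at infinity.

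We write $\rho_c,p_c$ for the central density and pressure. The \emph{central redshift}, measured at infinity, is $Z=\ee^{-\mu(0)}-1$. It satisfies
\[
\ln(1+Z)=\kappa+\lambda(R)>\kappa .
\]
(In \cite{HLR,HL,HX} the parameter $\kappa$ itself is called the central redshift.)

Radial displacements $r\chi(r)$ obey Chandrasekhar's Sturm--Liouville equation \cite{Ch}, with the free boundary condition $r\chi'+(3-r\mu')\chi=0$ at $r=R$. Put $\nu=r\mu'$. Up to a positive constant, the quadratic form of this problem \cite[\S4]{HX} is
\begin{equation}\label{form}
\Q(\chi)=\int_0^R r^2\ee^{\lambda+\mu}(\rho+p)
\Big[P'(\rho)\big(r\chi'+(3-\nu)\chi\big)^2-U\chi^2\Big]\dd r,
\qquad U=\nu^2+2\nu+\ee^{2\lambda}-1 .
\end{equation}
The boundary condition is the natural one for $\Q$. By the min--max principle, the number $n^u$ of growing modes is the maximal dimension of a subspace on which $\Q$ is negative definite. It suffices to use functions $\chi$ that are locally Lipschitz on $(0,R]$ with $\chi$ and $r\chi'$ bounded, since these are dense in the form domain. A star is \emph{linearly unstable} if $n^u\ge1$, and \emph{linearly stable} otherwise.

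By a \emph{gaseous star} we mean a solution of finite radius with $\rho_0=0$, $P\in C^1([0,\infty))$, $P(0)=0$ and $0<P'\le1$ on $(0,\infty)$. Its index $n^u$ is defined by \eqref{form} in the same way. Stars are liquid, as in \eqref{causal}, unless we say otherwise.

\subsection{Previous results}

For gaseous stars whose equation of state is asymptotically linear at high density, Had\v zi\'c, Lin and Rein \cite{HLR} proved instability for sufficiently large $\kappa$. In the same setting, Had\v zi\'c and Lin \cite{HL} proved the turning point principle of Zel'dovich and Wheeler (see \cite{HTWW}) and showed that $n^u\to\infty$ as $\kappa\to\infty$. Hao and Miao \cite{HM} treated the liquid with $P=\rho-\rho_0$, and Lam \cite{Lam} proved a turning point principle for Newtonian liquid polytropes.

The most general result for relativistic liquid stars is due to Hao and Xu \cite{HX}. They assume \eqref{causal} and, for some $c\in(0,1]$ and $\epsilon>0$,
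\begin{equation}\label{hx}
P(\rho)=c\rho+O(1),\qquad P'(\rho)=c+O(\rho^{-\epsilon}),\qquad P''(\rho)\to0\qquad(\rho\to\infty).
\end{equation}
They prove that $n^u=0$ for sufficiently small $\kappa$ and $n^u\ge1$ for sufficiently large $\kappa$. They also show that $n^u$ changes only at critical points of $M$, and they determine the change at nondegenerate critical points.

These high-redshift theorems rest on convergence to a self-similar solution. Their thresholds are not explicit and depend on $P$.

\subsection{New results}

Our main theorem removes all assumptions at high density and gives an absolute threshold.

\begin{mainthm}[Universal instability]\label{A}
For every causal equation of state, every star with $Z\ge5$ is linearly unstable. In particular this holds if $\kappa\ge\ln6$. Moreover, every star satisfies
\[
n^u\ \ge\ \Big\lfloor\tfrac15\ln(1+Z)\Big\rfloor .
\]
The same statements hold for gaseous stars.
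\end{mainthm}

\begin{mainthm}[Sharp universal upper bound]\label{B}
For every causal equation of state, every star satisfies
\[
n^u<\log_{3/2}\frac{\rho_c+p_c}{\rho_0}.
\]
In particular it is linearly stable if $\rho_c+p_c\le\frac32\rho_0$. For each $n\ge1$, the infimum of $(\rho_c+p_c)/\rho_0$ over all causal equations of state and all stars with $n^u\ge n$ is exactly $(3/2)^n$. The infimum is unchanged if \eqref{hx} is imposed.
\end{mainthm}

\begin{mainthm}[Exact growth rate]\label{C}
Let $P$ be causal with $P'(\rho)\to c\in(0,1]$ as $\rho\to\infty$, and put
$\omega=\sqrt{7+42c-c^2}/(4c)$. There is a constant $C_P$ such that for all $\kappa>0$
\[
\Big|n^u(\kappa)-\frac\omega\pi\kappa\Big|\le
C_P\Big(1+\int_{\rho_0}^{\rho_c}|P'(\rho)-c|\,\frac{\mathrm d\rho}\rho\Big).
\]
Hence $n^u(\kappa)\sim\omega\kappa/\pi$ as $\kappa\to\infty$. Under \eqref{hx}, $n^u(\kappa)=\omega\kappa/\pi+O(1)$.
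\end{mainthm}

\begin{mainthm}[Turning point formula]\label{D}
Let $P$ be causal. The tangent $(\partial_\kappa R,\partial_\kappa M)$ to the mass--radius curve never vanishes, and it has a continuous argument $\alpha(\kappa)$ which lies in $(0,\pi)$ for small $\kappa$. For every $\kappa\in(0,\kappa_{\max})$,
\[
n^u(\kappa)=\lceil\alpha(\kappa)/\pi\rceil-1 .
\]
\end{mainthm}

Theorem~\ref{D} extends the counting rule of \cite{HX} to arbitrarily degenerate critical points. Together with Theorem~\ref{A}, it shows that the tangent turns infinitely many times for \emph{every} causal equation of state with $\kappa_{\max}=\infty$.

We do not claim that the constants in Theorem~\ref{A} are optimal. By Theorem~\ref{C} with $c=1$, the factor $1/5$ cannot be raised above $\sqrt3/\pi\approx0.55$. Numerically, the star of maximal mass for $P=\rho-\rho_0$ has $\kappa\approx0.8116$ and $R/M\approx2.824$ \cite{LP}, hence $Z\approx3.17$. This indicates that the best threshold lies between $3.17$ and $5$. No numerical result is used in the proofs.

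The constant $3/2$ is familiar as the critical density jump for a small core of a new phase, found by Ramsey \cite{Ra} and Lighthill \cite{Li} and extended to relativity by Seidov \cite{Se}. Our sharpness examples iterate their mechanism. The number $\omega$ is the known frequency of oscillation about the self-similar solution, which produces the mass--radius spiral \cite{HTWW,Ma,LY}.

The proofs count zeros of the zero-frequency solution. This idea is classical \cite{BTM}, and as in \cite{HL,Lam,HX} we obtain the solution by differentiating in $\kappa$. The main point is that its phase satisfies an equation in which the sound speed does not appear. We estimate this phase by differential inequalities valid along every causal star.

\section{Counting the growing modes}\label{s:count}

\subsection{Scale-invariant variables}

Let $\bar\rho=3m/(4\pi r^3)$ be the mean density, and define
\[
w=\rho+p,\qquad k=\frac1{P'(\rho)}\ge1,\qquad E=\ee^{2\lambda},\qquad s=\lambda+\mu-\mu(0),
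\]
\[
q=\frac{3w}{\bar\rho+3p},\qquad a=\frac{2\bar\rho}{\bar\rho+3p},\qquad
d=1+a-q=\frac{3(\bar\rho-\rho)}{\bar\rho+3p},\qquad W=q\nu=4\pi r^2wE .
\]
Since $0\le p\le\rho<\bar\rho$ for $r>0$,
\begin{equation}\label{basic}
0<a\le2,\qquad d>0,\qquad 0<q\le3,\qquad q\ge2-a .
\end{equation}
Also $\nu=\frac{4\pi}3r^2E(\bar\rho+3p)$, $E=1+a\nu$ and $U=\nu(2+\nu+a)$.

A dot denotes $r\,\mathrm d/\mathrm dr$. By \eqref{tov},
\[
\dot\mu=\nu,\qquad \dot s=W,\qquad\dot\lambda=W-\nu,\qquad \dot w=-(1+k)\nu w,\qquad
(\bar\rho+3p)^{\textstyle\cdot}=-(d+W)(\bar\rho+3p).
\]
It follows that
\begin{equation}\label{bg}
\begin{aligned}
\dot\nu&=\nu(2-d+W-2\nu),&\qquad \dot q&=q\big(d+W-(1+k)\nu\big),\\
\dot d&=d(d-3)+W(d+k),& \dot W&=W\big(2+2W-(3+k)\nu\big).
\end{aligned}
\end{equation}
The quantities $\nu,W,d,s$ vanish at the centre, and $s(R)=\ln(1+Z)$. Both $\mu$ and $s$ increase strictly with $r$. We use them as independent variables and write $f_\mu=\dot f/\nu$ and $f_s=\dot f/W$.

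\subsection{The phase}

Let $H=\partial_\kappa h$ and $L=\partial_\kappa\lambda=E\,\partial_\kappa m/r$, taken at fixed $r$. Then $\partial_\kappa p=wH$ and $\partial_\kappa\rho=kwH$. Differentiating $m'=4\pi r^2\rho$ and $-2\dot h=2\nu=E(1+8\pi r^2p)-1$ in $\kappa$ gives
\begin{equation}\label{jac}
\dot L=kWH+(2W-2\nu-1)L,\qquad \dot H=-WH-(1+2\nu)L .
\end{equation}
As $r\to0$ we have $H\to1$ and $L/W\to k(0)/3$. In particular $(H,L)$ never vanishes. Put
\[
z=L/H,\qquad \eta=z+q .
\]
Where $H\ne0$, equations \eqref{bg} and \eqref{jac} give
\begin{align}
\dot z&=(1+2\nu)z(z-1)+W(3z+k),\label{z}\\
\dot\eta&=(1+2\nu)\eta(\eta-1)+q\big[a+(2+\nu)(1-\eta)\big].\label{eta}
\end{align}
By \eqref{z}, $z$ can cross the values $0$ and $1$ only upwards. Note that $k$ has cancelled in \eqref{eta}.

Let $\vartheta(r)$ be the continuous argument of $H+i(L+qH)$ with $\vartheta(0)\in(0,\pi/2)$. Then $\tan\vartheta=\eta$, and
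\begin{equation}\label{theta}
\dot\vartheta=(1+2\nu)\sin\vartheta\,(\sin\vartheta-\cos\vartheta)
+q\cos\vartheta\,\big[(2+\nu+a)\cos\vartheta-(2+\nu)\sin\vartheta\big].
\end{equation}
The right side is positive at multiples of $\pi/2$. Hence $\vartheta>0$, and each such multiple is attained at most once. Put $r_0=0$. For $j\ge1$ let $r_j\in(0,R]$ be the radius with $\vartheta(r_j)=j\pi$, if there is one.

\begin{lemma}\label{count}
We have $n^u=\#\{j\ge1:r_j<R\}=\lceil\vartheta(R)/\pi\rceil-1$. For gaseous stars, $n^u\ge\#\{j\ge1:r_j<R\}$.
\end{lemma}

\begin{proof}
In terms of $f=r^3\ee^{-\mu}\chi$,
\[
\Q=\int_0^R(Af'^2-Bf^2)\dd r,\qquad
A=\frac{\ee^{\lambda+3\mu}w}{kr^2}>0,\qquad B=\frac{\ee^{\lambda+3\mu}wU}{r^4}>0 .
\]
Let $v=L/W$ and $\Pi=H+L/q$. From \eqref{bg} and \eqref{jac},
\[
\dot v+(3-\nu)v=k\Pi,\qquad \dot\Pi+(W-k\nu)\Pi=-Uv .
\]
Thus $v$ and $\dot v$ are bounded near $0$, and $F=r^3\ee^{-\mu}v$ satisfies
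\[
AF'=\ee^{\lambda+2\mu}w\Pi,\qquad (AF')'=-BF .
\]
So the positive zeros of $F'$ are the $r_j$, $j\geq 1$.

Suppose $r_1<\dots<r_n<R$, and let $f_j(r)=F(\min(r,r_j))/F(r_j)$. For $i\le j$, integration by parts on $(0,r_j)$ gives $\Q(f_i,f_j)=-\int_{r_j}^RB\dd r$. Therefore
\[
\Q\Big(\sum_jc_jf_j\Big)=-\int_0^RB\Big(\sum_jc_j\mathbf 1_{\{r>r_j\}}\Big)^2\dd r ,
\]
which is negative unless all $c_j$ vanish. Hence $n^u\ge n$. This argument uses $F$ only on $(0,r_n]$, so it also applies to gaseous stars.

Now let $n=\#\{j\ge1:r_j<R\}$ for a liquid star. Since $A,B>0$ and $F,F'>0$ near $0$, the positive zeros $x_j$ of $F$ interlace with those of $F'$, in the order $r_1<x_1<r_2<\cdots$. So $F$ has $n-1$ or $n$ zeros in $(0,R]$. In the first case put $x_n=R$. In the second case, either $x_n=R$, or $F(R)\ne0$ and $F'(R)/F(R)\ge0$.

Let $f$ vanish at $x_1,\dots,x_n$, and integrate the identity
\[
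Af'^2-Bf^2=AF^2\big((f/F)'\big)^2+\big(AF'f^2/F\big)'
\]
over the nodal intervals of $F$. The boundary terms vanish at $0$, where they are $O(r^3)$, and at each $x_j$. The term at $R$ is nonnegative. Thus $\Q\ge0$ on a subspace of codimension $n$, and $n^u\le n$.
\end{proof}

\section{Two a priori inequalities}\label{s:apriori}

We use the following observation twice. Suppose $\dot\Phi+\beta\Phi\ge0$ on an interval $(0,r_*)$, with $\Phi\to0$ as $r\to0$ and $\beta\ge0$ near $0$. Then $\Phi\ge0$, because $\Phi\exp\int\beta\dd r/r$ is nondecreasing and tends to $0$ at the centre.

\begin{lemma}\label{barrier}
Throughout the star,
\begin{equation}\label{qb}
q\le(1+a)\Big(1-\frac\nu5\Big).
\end{equation}
Consequently
\begin{equation}\label{cons}
\nu<\frac{11}5,\qquad 1+a\ge\frac{15}{10-\nu},\qquad
\sigma:=\frac{1+2\nu}W\ge\frac{5(1+2\nu)}{3\nu(5-\nu)}\ge\frac65 .
\end{equation}
\end{lemma}

\begin{proof}
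Let $\Phi=5d-\nu(1+a)=(5-\nu)d-W$. By \eqref{bg},
\[
\dot\Phi=5d^2-15d+5Wd+(5k-2)W-2W^2+3\nu W+\nu d\,(1-2W+2\nu).
\]
Put $\beta=3-d-2W+3\nu-\nu d$. Expanding, with $W=q\nu$ and $a=q+d-1$, gives
\[
\dot\Phi+\beta\Phi=5(k-1)W+\nu d\,(9-4a+a\nu)\ge0 .
\]
At the centre $\Phi\to0$ and $\beta\to3$. Hence $\Phi\ge0$, which is \eqref{qb}.

By \eqref{bg} and \eqref{qb},
\[
\nu_\mu=(1+\nu)q-(1+a)+2-2\nu\le\tfrac15(1+a)\nu(4-\nu)+2-2\nu .
\]
At $\nu=11/5$ this is at most $-3/125$, so $\nu$ never reaches $11/5$. The bound on $1+a$ follows from \eqref{qb} and $q\ge2-a$. The first bound on $\sigma$ follows from \eqref{qb} and $a\le2$. The second is equivalent to $18\nu^2-40\nu+25\ge0$, and this quadratic has negative discriminant.
\end{proof}

\begin{lemma}\label{zd}
As long as $\vartheta<\pi/2$, we have $z\ge d$. Equivalently, $\eta\ge1+a$.
\end{lemma}

\begin{proof}
By \eqref{bg} and \eqref{z},
\[
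(z-d)^{\textstyle\cdot}=\big[(1+2\nu)(z+d-1)+3W\big](z-d)+2d(1+a\nu).
\]
At the centre, $z-d\to0$ and the bracket tends to $-1$. The observation above applies.
\end{proof}

\section{Proof of Theorem \ref{A}}

The arguments of Sections \ref{s:apriori} and 4 use only the interior equations and \eqref{basic}. They therefore hold for gaseous stars on $(0,R)$, where again $s\to\ln(1+Z)$ as $r\to R$.

\subsection{The first growing mode}

We show that
\begin{equation}\label{first}
s\le\frac9{13}+\frac{10}{21}+\frac35<1.77\qquad\text{wherever }\vartheta\le\pi .
\end{equation}
Since $\ln6>1.79$, a star with $Z\ge5$ then has $r_1<R$, and Lemma~\ref{count} gives $n^u\ge1$.

The interval where $\vartheta\le\pi$ consists of at most three consecutive stages. We bound the increase of $s$ in each.

\medskip\noindent
\emph{Stage 1: $\vartheta<\pi/2$ and $z\le1$.}
By Lemma~\ref{zd} and \eqref{basic}, we have $z\ge d>0$ and
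\begin{equation}\label{2qz}
2q+z\ge2q+d=q+1+a\ge3 .
\end{equation}
Let $Y=\nu\eta$. From \eqref{bg} and \eqref{eta},
\[
Y_\mu=2q+z(1+z-d)+\nu(2\eta^2-4\eta+q).
\]
By \eqref{2qz}, $q\ge3-\eta$ and $\eta\ge3/2$. So the last bracket is at least $(2\eta-3)(\eta-1)\ge0$. Hence $Y_s=Y_\mu/q\ge2$, and $Y\ge2s$. Using \eqref{2qz} again,
\[
\sigma=\frac{1+z/q}{Y}+\frac2q\le\frac1{3-z}\Big(\frac{3+z}{2s}+4\Big).
\]

Define
\[
S(z)=\frac{9z}{6+6z+z^2},\qquad\text{so that}\qquad S'(z)=\frac{9(6-z^2)}{(6+6z+z^2)^2}.
\]
At any point where $s\ge S(z)$, equation \eqref{z} and the bound on $\sigma$ give
\[
z_s\ge1+3z-\frac{1-z}{3-z}\Big(\frac{(3+z)(6+6z+z^2)}{18}+4z\Big)
=\frac{36+66z+33z^2+8z^3+z^4}{18(3-z)} .
\]
At such a point, since $0<z\le1$,
\[
S'(z)z_s-1\ge\frac{36z+18z^2+6z^3-9z^4-6z^5-z^6}{2(3-z)(6+6z+z^2)^2}>0 .
\]
Thus $s-S(z)$ is decreasing wherever it is nonnegative. It tends to $0$ at the centre, so it is never positive. We conclude that $s\le S(z)\le S(1)=9/13$ throughout Stage~1.

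\medskip\noindent
\emph{Stage 2: $\vartheta<\pi/2$ and $z\ge1$.}
Put $x=z-1$. By \eqref{z} and $\sigma\ge6/5$,
\[
x_s\ge\tfrac65x^2+\tfrac{21}5x+4\ge\big(2+\tfrac{21}{20}x\big)^2 .
\]
So $s$ increases by at most $\int_0^\infty(2+\frac{21}{20}x)^{-2}\dd x=10/21$.

\medskip\noindent
\emph{Stage 3: $\pi/2<\vartheta\le\pi$.}
Put $x=-\eta\ge0$. By \eqref{eta},
\[
-x_s=\sigma x^2+\Big(\sigma+1+\frac2\nu\Big)x+1+\frac{2+a}\nu .
\]
We bound the coefficients using \eqref{cons}. The first is at least $6/5$. For the second,
\[
\sigma+1+\frac2\nu-\frac{10}3\ge\frac{7\nu^2-31\nu+35}{3\nu(5-\nu)}>0 ,
\]
because the numerator has negative discriminant. For the third, since $\nu<11/5$,
\[
1+\frac{2+a}\nu\ge1+\frac1\nu+\frac{15}{\nu(10-\nu)}\ge\frac{333}{143}>\frac{125}{54}.
\]
Hence $-x_s\ge\frac65(x+\frac{25}{18})^2$, and $s$ increases by at most $\frac56\cdot\frac{18}{25}=\frac35$. This proves \eqref{first}.

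\subsection{The higher modes}

Let $\xi=\eta-1$, $\zeta=\nu\xi$ and $\ell=1+a$. By \eqref{basic} and \eqref{cons}, $\ell\in[\frac32,3]$. From \eqref{bg} and \eqref{eta},
\[
\zeta_s=\frac{1+2\nu}q\,\xi^2-\delta\xi+a,\qquad \delta=1-\frac{2-a}q .
\]
Since $2-a\le q\le\ell$, we have $0\le\delta\le2-3/\ell$. By \eqref{qb},
\[
\frac{1+2\nu}q\,\xi^2\ge\frac1\ell\Big(\xi^2+\frac{11\zeta^2}{\nu(5-\nu)}\Big)
\ge\frac1\ell\Big(\xi^2+\frac{44}{25}\zeta^2\Big).
\]
Moreover $\xi^2/\ell-\delta\xi\ge-\ell\delta^2/4\ge-(2\ell-3)^2/(4\ell)$. With $t=\frac{4\sqrt{11}}{15}\zeta$ we obtain
\[
\zeta_s\ge2+\frac{9(t^2-1)}{4\ell}\ge
\begin{cases}(1+3t^2)/2,&|t|\le1,\\ (5+3t^2)/4,&|t|\ge1.\end{cases}
\]

So $\zeta$ starts from $0$ at the centre and increases wherever it is finite. At each zero of $H$ it passes from $+\infty$ to $-\infty$. During one full circuit, from $0$ through $\infty$ and back to $0$, the variable $s$ increases by at most
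\[
\frac{15}{2\sqrt{11}}\Big(\int_0^1\frac{2\dd t}{1+3t^2}+\int_1^\infty\frac{4\dd t}{5+3t^2}\Big)
=\frac{15}{2\sqrt{11}}\Big(\frac{2\pi}{3\sqrt3}+\frac4{\sqrt{15}}\arctan\sqrt{\tfrac53}\Big)<4.9 .
\]
In the second half of each circuit $\eta$ runs from $-\infty$ to $1$, so it vanishes at some point. If $\ln(1+Z)\ge5n$, then $n$ circuits are completed inside the star, and $r_n<R$. Lemma~\ref{count} gives $n^u\ge n$. \qed

\section{Proofs of Theorems \ref{B} and \ref{D}}

\subsection{The upper bound}

\begin{lemma}\label{drop}
If $j\ge1$ and $r_j\in(0,R]$ exists, then $w(r_{j-1})>\frac32w(r_j)$.
\end{lemma}

\begin{proof}
For $j>1$ we have $z(r_{j-1})=-q<0$, while for $j=1$ the function $z$ starts from $0$ and is positive near the centre. In both cases $z\to+\infty$ before $r_j$. So there are radii $r_{j-1}\le r_-<r_+<r_j$ with $z(r_-)=0$, $z(r_+)=1$ and $0\le z\le1$ in between. On $[r_+,r_j]$ the function $y=H/L$ is finite and satisfies $y\le1$. It goes from $y(r_+)=1$ to $y(r_j)=-1/q\le-1/3$.

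Let $u=\ln(w(r_-)/w)$, so that $u_\mu=1+k\ge2$. If the lemma fails, then
\begin{equation}\label{contra}
u(r_j)\le\ln\tfrac32 .
\end{equation}
Assume this, and put $\gamma=u(r_j)-u(r_+)>0$.

\medskip\noindent
\emph{Step 1: $\gamma<0.203$ and $\gamma\le2\lambda(r_+)$.}
On $[r_-,r_+]$ define
\[
V=\ln\frac{\hat q}{\hat q+z-1},\qquad \hat q=\max(q,3-z).
\]
This function is continuous, and locally Lipschitz for $r>0$. It satisfies $V(r_-)=\ln\frac32$ and $V(r_+)=0$.

Where $q\le3-z$, we have $V=\ln\frac{3-z}2$ and $q/(3-z)\le\min(1,q/2)$. Since $z_\mu\le q(3z+k)$, almost everywhere on this set
\[
(V+u)_\mu\ge1+k-\frac{q(3z+k)}{3-z}\ge2-\frac{4q}{3-z}\ge-2\min(1,q-1).
\]
Where $q>3-z$, we have $V=\ln(q/\xi)$ with $\xi=\eta-1>2\ge a$, and also $q>2$. Here \eqref{bg} and \eqref{eta} give
\[
(V+u)_\mu=\frac{(1-z)(\xi-a)}{\nu\xi}-2z\ge-2=-2\min(1,q-1).
\]
Integrate over $[r_-,r_+]$, and use \eqref{contra}, $u_\mu\ge2$, $\lambda_\mu=q-1$ and $\lambda\ge0$. This yields
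\[
\gamma\le\ln\tfrac32-u(r_+)\le2\int_{r_-}^{r_+}\min(1,q-1)\,\mu'\dd r
\le\min\big(u(r_+),\,2\lambda(r_+)\big).
\]
In particular $2\gamma\le\gamma+u(r_+)\le\ln\frac32<0.406$.

\medskip\noindent
\emph{Step 2: $\nu\ge\gamma/2$ on $[r_+,r_j]$.}
Suppose that $q\le3/2$ throughout $[r_-,r_+]$. There we would have
\[
\frac{\mathrm dz}{\mathrm du}\le\frac{q(3z+k)}{1+k}\le\frac32(1+z),
\]
and hence $u(r_+)\ge\frac23\ln2>\ln\frac32$, contrary to \eqref{contra}. So $q>3/2$ at some point of $[r_-,r_+]$.

By \eqref{bg}, $q\ee^u$ is increasing. With \eqref{contra} this gives $q\ge1$ on $[r_+,r_j]$, so $\lambda$ is nondecreasing there. On this interval, therefore,
\[
\nu\ge\frac{a\nu}2=\frac{E-1}2\ge\lambda\ge\lambda(r_+)\ge\frac\gamma2 .
\]

\medskip\noindent
\emph{Step 3: contradiction.}
By \eqref{z} and Step 2, on $[r_+,r_j]$,
\[
-\gamma\frac{\mathrm dy}{\mathrm du}
=\gamma\,\frac{(2+1/\nu)(1-y)+q(3y+ky^2)}{1+k}
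\le\frac{2(1+\gamma)(1-y)+\gamma q(3y+ky^2)}{1+k}.
\]
If $0\le y\le1$, then $q(3y+ky^2)\le6(1+k)y$. The right side is then at most $(1+\gamma)(1-y)+6\gamma y\le1.22$.
If $-\frac13\le y\le0$, then $q(3y+ky^2)\le q(k-1)y^2\le(k-1)/3$. The right side is then at most $(1+\gamma)(1-y)\le1.22\,(1-y)$.

Since $y$ falls from $1$ to $-1/3$ while $u$ increases by at most $\gamma$, we get
\[
1.22\ge\int_{-1/3}^1\frac{\mathrm dy}{\max(1,1-y)}=1+\ln\frac43>1.28 ,
\]
a contradiction.
\end{proof}

If $n^u=n$, then $r_n<R$ by Lemma~\ref{count}. Lemma~\ref{drop} gives
$\rho_c+p_c\ge(3/2)^nw(r_n)>(3/2)^n\rho_0$. This is the bound in Theorem~\ref{B}.

\subsection{Sharpness}

Fix $n\ge1$ and $\theta>3/2$. For a positive nonincreasing profile $\phi(r)$ put $\bar\phi(r)=3r^{-3}\int_0^rx^2\phi(x)\dd x$. The \emph{model equation} for $\phi$ is \eqref{theta} with $\nu=0$, $a=2$ and $q=3\phi/\bar\phi$.

First let $\phi$ be a step function which starts at $\theta^n$ and is divided by $\theta$ at each of $n$ jumps. Let $\hat\vartheta$ be the continuous solution of the model equation which equals the constant $\arctan3$ before the first jump. Put $z=\tan\hat\vartheta-q$. Before the first jump $(q,z)=(3,0)$, and between jumps
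\[
\dot q=q(3-q),\qquad \dot z=z(z-1).
\]
At a jump $q$ is divided by $\theta$, so $z$ increases by $q(1-1/\theta)$.

Suppose that $(q,z)$ is close enough to $(3,0)$ just before a jump. Then $z>1$ just after it, because $3(1-1/\theta)>1$. If $\phi$ is kept constant from there on, then $z$ reaches $+\infty$ at a finite radius, returns from $-\infty$, and $(q,z)\to(3,0)$ as $r\to\infty$. By induction, if the jumps are placed far enough apart, $\hat\vartheta$ approaches $j\pi+\arctan3$ after the $j$th jump. We can therefore choose the jumps, and a radius $R$ beyond the last one, so that $\hat\vartheta(R)>n\pi$.

Next choose smooth functions $G_i$ on $[0,R^2]$ with $G_i'<0$, $G_i(0)=\theta^n$ and $G_i(R^2)=1$, such that $\phi_i(r)=G_i(r^2)\to\phi(r)$ almost everywhere. For small $\varepsilon>0$ put $\rho=\varepsilon\phi_i$ and $\rho_0=\varepsilon$. Define $p$ by \eqref{tov} and $p(R)=0$. In the variable $x=r^2$ this reads
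\[
\frac{\mathrm dp}{\mathrm dx}=-\frac{2\pi(\rho+p)(\bar\rho+3p)}{3-8\pi x\bar\rho},
\]
where $\rho$ and $\bar\rho$ are smooth in $x$. For fixed $i$ and small $\varepsilon$, the solution is smooth on $[0,R^2]$, with $p=O(\varepsilon^2)$ and $0<-\mathrm dp/\mathrm dx=O(\varepsilon^2)$. Hence $p=P(\rho)$ for a smooth $P$ with $P(\rho_0)=0$ and $0<P'=O(\varepsilon)$. Extend $P$ to a causal equation of state which is affine for large $\rho$. Then \eqref{hx} holds, and we have constructed a star for this $P$.

Fix $r_*>0$ before the first jump of $\phi$. By Lemma~\ref{zd}, the phase of this star satisfies $\vartheta(r_*)\ge\arctan(1+a(r_*))$. Let $\varepsilon\to0$ and then $i\to\infty$. The lower bound tends to $\arctan3=\hat\vartheta(r_*)$. The coefficients of \eqref{theta} stay bounded and converge in $L^1(r_*,R)$ to those of the model equation for $\phi$. By comparison of solutions and Gronwall's inequality, $\vartheta(R)>n\pi$ for $i$ large and $\varepsilon$ small.

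These stars have $n^u\ge n$, and $(\rho_c+p_c)/\rho_0\to\theta^n$ as $\varepsilon\to0$. Letting $\theta\downarrow3/2$ completes the proof of Theorem~\ref{B}. \qed

\subsection{Proof of Theorem \ref{D}}

Differentiating $h(R)=0$ and $M=m(R)$ in $\kappa$ gives
\[
\partial_\kappa R=\frac R\nu\,H,\qquad \partial_\kappa M=\frac RE\,(L+qH),
\]
with the right sides evaluated at $r=R$. So the tangent is obtained from the nonzero vector $(H,L+qH)$ by multiplying each coordinate by a positive number. This operation preserves each half-axis and each quadrant.

The phase $\vartheta(R)$ depends continuously on $\kappa$. Hence the tangent has a continuous argument $\alpha$ with $|\alpha-\vartheta(R)|<\pi/2$, and then $\lceil\alpha/\pi\rceil=\lceil\vartheta(R)/\pi\rceil$. For small $\kappa$ we have $\rho_c+p_c\le\frac32\rho_0$. Lemma~\ref{drop} then gives $\vartheta(R)\in(0,\pi)$, so $\alpha\in(0,\pi)$. The formula follows from Lemma~\ref{count}. \qed

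\section{Proof of Theorem \ref{C}}

Constants in this section depend only on $P$. Put $k_*=1/c$, $g=\rho/p$ and
\[
\mathcal E=1+\int_{\rho_0}^{\rho_c}|P'(\rho)-c|\,\frac{\mathrm d\rho}\rho .
\]
As $\rho\to\infty$, both $k$ and $g$ tend to $k_*$. Also $\kappa\sim\frac c{1+c}\ln\rho_c$. So $\mathcal E=o(\kappa)$, and $\mathcal E=O(1)$ under \eqref{hx}. It remains to prove $n^u=\omega\kappa/\pi+O(\mathcal E)$. By Theorem~\ref{B} we may assume that $\kappa$ is large.

\medskip\noindent
\emph{A Lyapunov function.}
Let $N=1/E\le1$, $b=4\pi r^2p$, $X=(N,b)$ and $\mathrm d\tau=E\dd r/r$. Then \eqref{tov} becomes
\[
N_\tau=N(1-N-2gb),\qquad b_\tau=b\Big(\frac{5+g}2N-(1+g)\big(b+\tfrac12\big)\Big),
\]
and
\begin{equation}\label{nuq}
\nu=\frac{2b+1-N}{2N},\qquad q=\frac{2(1+g)b}{2b+1-N}.
\end{equation}
For $g=k_*$ this is a Lotka--Volterra system, with equilibrium
\[
X_*=(N_*,b_*)=\frac{\big((1+k_*)^2,\,2\big)}{k_*^2+6k_*+1}.
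\]
At this point $\nu=2/(1+k_*)$ and $q=1$. We use Volterra's function
\[
\mathcal V(X)=\frac{5+k_*}2\Big(N-N_*-N_*\ln\frac N{N_*}\Big)+2k_*\Big(b-b_*-b_*\ln\frac b{b_*}\Big).
\]
Its sublevel sets are compact in the open quadrant. On each of them $\mathcal V$ is comparable to $|X-X_*|^2$, and
\begin{equation}\label{lyap}
\mathcal V_\tau=-\frac{5+k_*}2(N-N_*)^2-2k_*(1+k_*)(b-b_*)^2+O\big(|g-k_*|\,|X-X_*|\big).
\end{equation}

\medskip\noindent
\emph{The core and the envelope.}
Define $r_{\rm in}$ by $8\pi r_{\rm in}^2\rho_c=1$. For $r\le\min(r_{\rm in},R)$ we have $N\ge2/3$ and $\nu\le(r/r_{\rm in})^2$, so $h\ge\kappa-\frac12$. For large $\kappa$ it follows that $r_{\rm in}<R$ and that $k,g\le2k_*$ on $[0,r_{\rm in}]$. Hence $w(0)/w(r_{\rm in})$ is bounded, and $b(r_{\rm in})=p(r_{\rm in})/(2\rho_c)$ lies between positive constants. So $\mathcal V(X(r_{\rm in}))\le V_0$ for some $V_0>0$ independent of $\kappa$.

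Choose $\rho_1>\rho_0$ so large that, whenever $\rho\ge\rho_1$, we have $g\le2k_*$ and the right side of \eqref{lyap} is negative on $\{\mathcal V=V_0\}$. Let $r_{\rm out}$ be the radius where $\rho=\rho_1$. For large $\kappa$ we have $r_{\rm in}<r_{\rm out}$. Then $\mathcal V\le V_0$ on $I=[r_{\rm in},r_{\rm out}]$, and $\mu$ increases by $\kappa+O(1)$ across $I$.

On $[0,r_{\rm in}]$ and on $[r_{\rm out},R]$, the function $w$ changes by a bounded factor. By Lemma~\ref{drop}, only $O(1)$ of the radii $r_j$ lie outside $I$.

\medskip\noindent
\emph{The intermediate region.}
Since $\mathrm d\mu=-P'\dd\rho/w$ and $|k-k_*|P'=|P'-c|/c$, we have $\int_I|k-k_*|\dd\mu=O(\mathcal E)$. From $g_\mu=(1+g)(g-k)$ we get, almost everywhere,
\[
|g-k_*|_\mu\ge(1+g)\big(|g-k_*|-|k-k_*|\big).
\]
As $g$ is bounded on $I$, integration gives $\int_I|g-k_*|\dd\mu=O(\mathcal E)$.

On $I$ the derivative $\mu_\tau=b+(1-N)/2$ lies between positive constants. So \eqref{lyap} gives $(\sqrt{\mathcal V})_\mu\le-C^{-1}\sqrt{\mathcal V}+C|g-k_*|$ almost everywhere. Integrating once more, we find
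\begin{equation}\label{err}
\int_I J\dd\mu=O(\mathcal E),\qquad J=|X-X_*|+|g-k_*|+|k-k_*| .
\end{equation}

By \eqref{z}, $z_\mu=(2+1/\nu)z(z-1)+q(3z+k)$. By \eqref{nuq}, the coefficients of this quadratic polynomial in $z$ differ on $I$ by $O(J)$ from those of
\[
\frac{5+k_*}2z^2+\frac{1-k_*}2z+k_*=\frac{5+k_*}2\big((z-z_0)^2+z_1^2\big),\qquad
z_0=\frac{k_*-1}{2(5+k_*)},\quad z_1=\frac{2\omega}{5+k_*}.
\]
Here we used $16\omega^2=7k_*^2+42k_*-1$.

Let $\psi$ be a continuous argument of $z_1H+i(L-z_0H)$, so that $z=z_0+z_1\tan\psi$. Then $\psi_\mu=\omega+O(J)$. By \eqref{err}, $\psi$ increases by $\omega\kappa+O(\mathcal E)$ across $I$. Both $\psi$ and $\vartheta$ meet $\frac\pi2+\pi\mathbb Z$ exactly at the zeros of $H$, and both cross upwards there. So their increments across $I$ differ by at most $2\pi$. Hence $I$ contains $\omega\kappa/\pi+O(\mathcal E)$ of the radii $r_j$, and Lemma~\ref{count} completes the proof. \qed

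\end{document}
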